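\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{\large\bf Globally Coupled Maps as the Scaling Limit of Globally Coupled Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{\centering Abstract}
We prove that the globally coupled logistic map lattice (GCML) is a scaling limit of the globally coupled flow lattice (GCFL). The only requirement is that one element has a generic dissipative homoclinic tangency. The limit holds for every nonlinearity and every coupling $\varepsilon<1$ of GCML, with an error bound independent of the number of elements. For the two-well Duffing oscillator the result is unconditional. Every stable cluster cycle of GCML occurs in this GCFL, and the population ratio of two stable clusters drives it through the logistic bifurcation diagram. For autonomous flows the limit is GCML together with slaved phases.
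\\
{\it Keywords: universality, synchronization, globally coupled maps and flows, homoclinic tangency, Duffing oscillator}

\section{Introduction}
A dissipative flow often bifurcates like a logistic map. Logistic maps coupled through their mean field form synchronized clusters, whose populations act as bifurcation parameters \cite{kaneko}. Shimada, Moriya and Fujigaki \cite{smf} joined these two facts. Their simulations showed that coupled Duffing oscillators have the phases and the population bifurcations of GCML, and they proposed that universality passes from elements to systems. A fuller numerical study is \cite{sm}. Both papers match the parameters by aligning bifurcation trees and by a rough rule for the coupling. Neither derives one lattice from the other.

There are partial explanations. Fujisaka and Yamada \cite{fy} factorized the linearization about a synchronous orbit, and obtained coupled maps from specially constructed oscillators. Formal renormalization at the Feigenbaum point \cite{kuznetsov,kimkook} gives scaling laws for weak coupling, but its limit is built on Feigenbaum's function and is not GCML. For a single system, the return map near a homoclinic tangency is known to rescale to the logistic map \cite{pt,gst}. That theorem does not apply to the lattice, whose synchronous saddle has $N$ unstable directions at weak coupling. Tangencies of higher corank are studied in \cite{mt} under general perturbations, whereas here only the parameters of the model may be varied.

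In this paper we extend the rescaling theorem to the whole lattice and find that its limit is exactly GCML (Theorem~\ref{main}). We then prove the population bifurcation (Theorem~\ref{ratio}) and treat autonomous flows (Theorem~\ref{auto}). To our knowledge this is the first proof of the correspondence proposed in \cite{smf}.

\section{Universality at a Tangency}
We begin with one element. Let $F(x,\mu)$ be a smooth family of maps on an open set of $\R^d$, not necessarily invertible. Typically it is the Poincar\'e map of a flow. We make three assumptions at $\mu=0$.
\begin{itemize}
\item[(H1)] There is a fixed point $O$ with a simple multiplier $\sigma>1$. All other multipliers have modulus less than some $\lambda<1/\sigma$.
\end{itemize}
Let $e,e^*$ be the right and left eigenvectors for $\sigma$, with $e^*e=1$, and let $E=\ker e^*$. Suppose that $\Gamma_t$, $t\in\mathbb Z$, is an orbit homoclinic to $O$. Then $\Gamma_t-O=O(\lambda^t)$ as $t\to\infty$, and $\Gamma_t-O=\sigma^t(\ell e+o(1))$ as $t\to-\infty$ for some $\ell\ne0$. Put $J_t=DF(\Gamma_t,0)$ and $b_t=\partial_\mu F(\Gamma_t,0)$. Define vectors $v_t$ and covectors $\psi_t$ by
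\[
v_{t+1}=J_tv_t,\quad \lim_{t\to-\infty}\sigma^{-t}v_t=e,\qquad
\psi_t=\psi_{t+1}J_t,\quad \lim_{t\to\infty}\sigma^t\psi_t=e^* .
\]
The product $\psi_tv_t$ does not depend on $t$.
\begin{itemize}
\item[(H2)] There is such an orbit with $\psi_tv_t=0$.
\item[(H3)] $\alpha=\frac12\sum_t\psi_{t+1}D^2F(\Gamma_t,0)(v_t,v_t)\neq0$ and $\beta=\sum_t\psi_{t+1}b_t\neq0$.
\end{itemize}
These say that the stable and unstable manifolds have a quadratic tangency which $\mu$ unfolds generically. Indeed, differentiate $x_{t+1}=F(x_t,\mu)$ twice along the unstable manifold, or once in $\mu$, multiply by $\psi_{t+1}$ and sum. This identifies $2\alpha$ and $\beta$, up to nonzero factors, with the curvature and the $\mu$-derivative of the gap between the manifolds.

We need two lemmas about the element. Below, $C$ and $\rho<1$ are positive constants that may increase from line to line. Write $U(t,s)=J_{t-1}\cdots J_s$ for $s\le t$.

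\begin{lemma}\label{lin}
There are $t_0>0$, covectors $p_t$ vanishing for $t>-t_0$, and vectors $q_t$ vanishing for $t<t_0$, such that
\begin{equation}\label{U}
U(t,s)=v_tp_s+q_t\psi_s+O(\lambda^{t-s})\qquad(s\le t).
\end{equation}
For $t\ge0$ we have
\[
\sigma^{-t}p_{-t}=e^*+O(\rho^t),\qquad \sigma^{-t}q_t=e+O(\rho^t),\qquad |v_t|+|\psi_{-t}|\le C\lambda^t .
\]
In particular $|v_t|+|\psi_t|\le C\sigma^{-|t|}$ and $|p_t|+|q_t|\le C\sigma^{|t|}$ for all $t$.
\end{lemma}
\begin{proof}
We have $J_t=DF(O,0)+O(\sigma^{-|t|})$. Exponential dichotomies persist under small perturbations \cite[\S7.6]{henry}. So on each of the half-lines $t\le-t_0$ and $t\ge t_0$ there is an invariant splitting into a line and a hyperplane, converging exponentially to $\R e\oplus E$. On the hyperplanes $U(t,s)=O(\lambda^{t-s})$. On the lines the stretching per step is $\sigma(1+O(\rho^{|t|}))$. The splittings are therefore $\R v_t\oplus\ker p_t$ and $\R q_t\oplus\ker\psi_t$, where $q_t,p_t$ solve the variational equation and its adjoint on their half-lines and $p_tv_t=\psi_tq_t=1$. This gives the asymptotics of $p_t$ and $q_t$.

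Write $U(t,s)x=v_tp_sx+U(t,s)(x-v_sp_sx)$. The last term is $O(\lambda^{t-s})|x|$ for $t\le t_0$, since the steps between $-t_0$ and $t_0$ only change constants. For $t\ge t_0$ its component along $q_t$ is $q_t\psi_sx$ by (H2), and the rest keeps decaying. This proves (\ref{U}). Finally, $v_{t_0}\in\ker\psi_{t_0}$ gives the decay of $v_t$. The identity $\psi_s=\psi_{-t_0}U(-t_0,s)$, with (\ref{U}) and (H2), gives that of $\psi_s$.
\end{proof}

The next lemma is an instance of Lin's method \cite{lin}.

\begin{lemma}\label{per}
For large $n=2m$ there are $\mu^0=\sigma^{-n}(\ell/\beta+o(1))$ and an orbit $z_{-m},\dots,z_m$ of $F(\cdot,\mu^0)$ with $z_m=z_{-m}$ and $|z_t-\Gamma_t|\le C\sigma^{|t|-n}$.
\end{lemma}
\begin{proof}
For $\zeta_t=z_t-\Gamma_t$ we must solve
\[
\zeta_{t+1}=J_t\zeta_t+\mu b_t+g_t,\qquad \zeta_m-\zeta_{-m}=\Gamma_{-m}-\Gamma_m,
\]
where $g_t=O(|\zeta_t|^2+\mu^2)$. Use the norm $\|\zeta\|=\max_t\sigma^{-|t|}|\zeta_t|$, and first regard $g$ as given. By Lemma~\ref{lin},
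\[
\mathcal G(t,s):=1_{s\le t}\,U(t,s)-v_tp_s-q_t\psi_s=O(\sigma^{-|t-s|}).
\]
For any $w\in E$ the recursion is solved by
\[
\zeta_t=\sigma^m\bigl(U(t,-m)-v_tp_{-m}\bigr)w+\sum_{s=-m}^{m-1}\bigl(\mathcal G(t,s+1)+q_t\psi_{s+1}\bigr)(\mu b_s+g_s).
\]
Lemma~\ref{lin} gives $\|\zeta\|\le C(|w|+|\mu|+m\|g\|)$ and
\[
\sigma^{-m}(\zeta_m-\zeta_{-m})=\beta\mu e-w+O(\rho^m)(|w|+|\mu|)+O(m\|g\|).
\]
This must equal $\sigma^{-m}(\Gamma_{-m}-\Gamma_m)=\sigma^{-n}(\ell e+o(1))$. Since $\beta\ne0$, that determines $(\mu,w)$. So $(\zeta,\mu)$ is an affine function of $g$, with linear part of norm $O(m)$ and constant part $O(\sigma^{-n})$. On a ball $\|\zeta\|+|\mu|\le C\sigma^{-n}$ the nonlinearity $g$ has Lipschitz constant $O(\sigma^{-m})$. The contraction principle gives a solution. It has $m\|g\|=o(\sigma^{-n})$, which yields the formula for $\mu^0$.
\end{proof}

\section{GCML}
Let $P$ replace each entry of $y\in\R^N$ by the mean $\bar y$. We write GCML as
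\begin{equation}\label{gcml}
H(y)=\bigl((1-\varepsilon)I+\varepsilon P\bigr)(a-y^2),
\end{equation}
with the square taken site by site. The substitution $y=ax$ gives the usual form with $1-ax^2$. States with two clusters $Y,Z$ of fractions $1-\theta,\theta$ obey a two-site version of (\ref{gcml}), in which $P$ is the weighted mean $P_\theta$. A small splitting of the cluster $Y$ is multiplied at each step by $-2(1-\varepsilon)Y$, and likewise for $Z$. We record two facts for later use.

\begin{lemma}\label{anti}
At $(a,\varepsilon)=(1.68,0.23)$, the values used in \cite{smf}, GCML has a stable two-cluster cycle of period two for all $\theta$ near $1/2$.
\end{lemma}
\begin{proof}
Take $\theta=1/2$, put $c=1-\varepsilon$, and write $Y,Z=\bar y\pm\Delta$. The map followed by exchange of the clusters is $(\bar y,\Delta)\mapsto(a-\bar y^2-\Delta^2,\,2c\bar y\Delta)$. It has a fixed point with $\bar y=1/(2c)$ and $\Delta^2=a-\bar y-\bar y^2\approx0.609$. The Jacobian there has trace $1-1/c\approx-0.299$ and determinant $4c\Delta^2-1/c\approx0.577$, so its eigenvalues lie inside the unit circle. The splitting multiplier over two steps is $1-4c^2\Delta^2\approx-0.444$. Stability persists for nearby $\theta$.
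\end{proof}

\begin{lemma}\label{cheb}
At $(a,\varepsilon)=(2,1/2)$ the two-cluster map satisfies {\rm(H1)--(H3)} with $\mu=\theta$, $\sigma=4$ and $\ell/\beta>0$. The homoclinic orbit $(Y_t,Z_t)$ has $|Y_t|\le2$, $Y_0=0$, and tends to $(-2,0)$.
\end{lemma}
\begin{proof}
The map is
\[
(Y,Z)\mapsto\Bigl(2-Y^2,\ 2-\tfrac12(Y^2+Z^2)\Bigr)+\tfrac\theta2(Y^2-Z^2)\,(1,1).
\]
At $\theta=0$ the point $(-2,0)$ is fixed, with multipliers $4$ and $0$, $e=(1,\frac12)$ and $e^*=(1,0)$. Take the orbit on its unstable manifold with $Y_t=-2\cos(2^{t-1}\pi)$. Then $\ell=\pi^2/4$, $Y_0=0$, $Y_1=2$, and $Y_t=-2$ for $t\ge2$. Moreover
\[
Z_t=1+\tfrac12Y_t-\tfrac12Z_{t-1}^2 .
\]
For $t<0$ we have $0\le1+Y_t/2<1/2$, so $|Z_t|\le1/2$ by induction from $-\infty$. Hence $7/8\le Z_0\le1$ and $0<Z_1<2$. For $t\ge1$ we have $Z_{t+1}=-Z_t^2/2$, so $|Z_t|<2$ and $Z_t\to0$.

The covector $\psi_t$ is $(4^{-t},0)$ for $t\ge2$, is $(-\frac14,0)$ for $t=1$, and vanishes for $t\le0$. This gives (H2). The first component $v_t^Y$ of $v_t$ is nonzero at $t=0$ and vanishes for $t\ge1$. Therefore
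\[
\alpha=\tfrac14(v_0^Y)^2>0,\qquad \beta=\tfrac18Z_0^2+\tfrac12\sum_{t\ge1}4^{-t-1}(4-Z_t^2)>0.\qedhere
\]
\end{proof}

\section{Duffing GCFL}
Let $V(x,t,\mu)$ be a smooth $T$-periodic vector field on $\R^d$, with period map $F$. We couple $N$ copies by
\begin{equation}\label{gcfl}
\dot x_i=V(x_i,t,\mu)+T^{-1}(Kx)_i ,
\end{equation}
where $K$ acts on the site index and $K\one=0$ for the constant vector $\one$. Global coupling means that $K$ is a multiple of $P-I$, but any network is allowed. We use the supremum norm over sites.

Let $G(x,\mu,K)$ be the period map of (\ref{gcfl}). For small $K$ and near the states $\Gamma_t\one$, its derivatives of every order are bounded independently of $N$. It satisfies
\begin{equation}\label{P}
\begin{gathered}
G(x,\mu,0)_i=F(x_i,\mu),\qquad G(z\one,\mu,K)=F(z,\mu)\one,\\
D_xG(z\one,\mu,K)=e^KDF(z,\mu).
\end{gathered}
\end{equation}
The last identity holds because $K$ commutes with any matrix that acts equally at all sites \cite{fy}. We use no other property of $G$.

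The scheme of \cite{smf} has the same properties. It alternates an Euler step of length $\Delta t$ (with $T/\Delta t$ an integer) and the averaging $(1-\varepsilon_D)I+\varepsilon_DP$. There $F$ is the composition of the Euler steps, and $K=-(T/\Delta t)\ln(1-\varepsilon_D)\,(P-I)$.

Our main example is the two-well Duffing oscillator
\begin{equation}\label{duffing}
\ddot x+k\dot x-x+x^3=A\cos t ,
\end{equation}
whose lattice is reported in \cite{sm} to behave like that of the single-well oscillator. It satisfies our hypotheses for every small $A>0$. To see this, put $k=\kappa A$. By Melnikov's method \cite[\S4.5]{gh}, the gap between the manifolds of the saddle, divided by $A$, is smooth in $(t_1,\kappa,A)$, where $t_1$ is the position along the loop. At $A=0$ it is a nonzero multiple of
\[
\sqrt2\,\pi\,{\rm sech}(\pi/2)\sin t_1-4\kappa/3 .
\]
This has a quadratic zero at $t_1=\pi/2$, $\kappa_*=\frac34\sqrt2\,\pi\,{\rm sech}(\pi/2)$, with nonzero $\kappa$-derivative. The implicit function theorem gives (H2) and (H3) with $\mu=k-k_*$, where $k_*=\kappa_*A+O(A^2)$. The multipliers are positive with product $e^{-2\pi k}<1$, which gives (H1). For small $\Delta t$ the Euler scheme has such a tangency at a nearby $k$.

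\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}. For each large even $n$ there are $x_n\in\R^d$ and $\mu_n=\sigma^{-n}(\ell/\beta+o(1))$, depending only on the element, with the following property. For $\Lambda\one=0$, $y_i\in\R$ and $w_i\in E$, put
\begin{equation}\label{chart}
K=\frac\Lambda n,\qquad \mu=\mu_n-\frac{\sigma^{-2n}a}{\alpha\beta},\qquad
x=x_n\one+\sigma^{-3n/2}e^{-\Lambda/2}\Bigl(w-\frac y\alpha\, e\Bigr).
\end{equation}
Then in the coordinates $(y,w)$ the map $G^n$ is
\begin{equation}\label{limit}
(y,w)\mapsto\bigl(e^{\Lambda}(a-y^2),\ 0\bigr)+O(1/n).
\end{equation}
For any $r$ and $R$, the error is bounded by $C/n$ in the $C^r$ norm in $(y,w,a,\Lambda)$ on the set where these have norm at most $R$. On that set $\|G^{t+n/2}(x)-\Gamma_t\one\|\le C\sigma^{|t|-n}$ for $|t|\le n/2$. The constant $C$ and the threshold for $n$ do not depend on $N$.
\end{theorem}

For $\varepsilon<1$ choose $\Lambda=-\ln(1-\varepsilon)(P-I)$. Then $e^\Lambda=(1-\varepsilon)I+\varepsilon P$, and the limit (\ref{limit}) is GCML. For the scheme of \cite{smf} the relation $nK=\Lambda$ reads
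\begin{equation}\label{match}
(1-\varepsilon_D)^{nT/\Delta t}=1-\varepsilon .
\end{equation}
So the matching rule guessed there becomes exact in the limit, with the return time $nT$ as one step of GCML.

The reason is a separation of time scales. The coupling acts weakly throughout a long passage near the saddle, where it commutes with the essentially linear motion. The nonlinearity matters only during a short excursion, in which the coupling has no time to act.

\begin{proof}
Let $n=2m$ and $M=e^{\Lambda/n}$, and take $z_t,\mu^0$ from Lemma~\ref{per}. Put $\mu=\mu^0+\sigma^{-2n}\nu$. Write the lattice orbit for $|t|\le m$ as
\[
z_t\one+\xi_t,\qquad \xi_t=\sigma^{-n-|t|}X_t,\qquad X_{-m}=M^{-m}u .
\]
All estimates are in the $C^r$ norm in $(u,\nu,\Lambda)$ on a fixed bounded set. In this norm $M^t-I=O(|t|/n)$ for $|t|\le n$.

{\it Step 1: the equation for the deviations.}
Expand $G$ about $z_t\one$ using (\ref{P}). The constant term is $F(z_t,\mu)\one$ and the linear term is $M\,DF(z_t,\mu)\xi_t$. The second derivative differs from the sitewise $D^2F(\Gamma_t,0)$ by $O(\|K\|+\sigma^{-m})$. Hence $\xi_{t+1}=MJ_t\xi_t+\sigma^{-2n}h_t$, where, as long as $X_t$ is bounded,
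\begin{equation}\label{h}
h_t=\nu b_t\one+B_tX_t+\tfrac12\sigma^{-2|t|}D^2F(\Gamma_t,0)(X_t,X_t)+O(1/n).
\end{equation}
Here $B_t=\sigma^{n-|t|}(DF(z_t,\mu^0)-J_t)$ is bounded by Lemma~\ref{per}. Since $M$ commutes with each $J_t$, variation of constants gives
\begin{equation}\label{voc}
X_t=X_t^0+\sum_{s=-m}^{t-1}\sigma^{|t|-n}M^{t-s-1}U(t,s+1)h_s,
\end{equation}
with $X^0_t=\sigma^{|t|-m}M^tU(t,-m)u$.

{\it Step 2: the deviations stay bounded.}
Put $\omega=e^*u\in\R^N$. By Lemma~\ref{lin} and $\lambda\sigma<1$,
\[
X_t^0=\sigma^{|t|}v_tM^t\omega+O(\rho^m+\lambda^{t+m}).
\]
So $\|X_t^0\|\le C_0$ for all $t$, and $X_m^0=O(\rho^m)$. By the same lemma, the coefficient of $h_s$ in (\ref{voc}) has norm at most
\begin{equation}\label{ker}
C\bigl(\sigma^{2\max(t,0)-n-|s|}+\sigma^{-m}\bigr).
\end{equation}
For $t\le m/2$ these bounds sum to $O(m\sigma^{-m})$. For large $m$, induction on $t$ therefore gives $\|X_t\|\le C_0+1$ and $X_t-X^0_t=O(m\sigma^{-m})$ in this range.

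For $t>m/2$, the terms with $s\le m/2$ contribute at most a constant $C_1$ determined by $C_0$. The remaining bounds (\ref{ker}) sum to $O(\sigma^{-m/2})$. A second induction gives $\|X_t\|\le C_0+C_1+1$ up to $t=m$. Thus every $h_s$ is bounded, and
\begin{equation}\label{mid}
X_s=\sigma^{|s|}v_s\,\omega+O\bigl((|s|+1)/n\bigr)\qquad(|s|\le m/2).
\end{equation}
Together with Lemma~\ref{per}, the bound on $X_t$ also gives the stated distance from $\Gamma_t\one$.

{\it Step 3: the return.}
Since $z_m=z_{-m}$, the new value of $u$ is $u'=M^mX_m$. Lemma~\ref{lin} gives $\sigma^{-m}U(m,s+1)=e\psi_{s+1}+O(\rho^m)$, uniformly in $s$. By (\ref{voc}),
\[
u'=e^\Lambda\sum_{|s|\le m/2}M^{-s-1}(\psi_{s+1}h_s)\,e+O(\rho^m).
\]
Insert (\ref{h}) and (\ref{mid}), and replace $M^{-s-1}$ by $I$. The total error is at most $C\sum_s\sigma^{-|s|}(|s|+1)/n=O(1/n)$. We obtain
\[
u'=e^\Lambda\bigl(\beta\nu+\gamma\omega+\alpha\omega^2\bigr)e+O(1/n),\qquad
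\gamma=\sum_{|s|\le m/2}\sigma^{|s|}\psi_{s+1}B_sv_s .
\]
The number $\gamma$ depends only on the element and on $n$, and it is bounded. Now set
\[
y=-\alpha\omega-\gamma/2,\qquad w=u-\omega e,\qquad a=\gamma^2/4-\gamma/2-\alpha\beta\nu .
\]
Since $e^{\pm\Lambda}$ and $e^{-\Lambda/2}$ fix constant vectors, this gives (\ref{chart}) and (\ref{limit}).
\end{proof}

\subsection{Phase Structures}
From now on the coupling is global. Theorem~\ref{main} places a copy of each bounded part of the half-plane $\{(a,\varepsilon):\varepsilon<1\}$ in the parameter plane of GCFL, once for every large even $n$. The robust structures of GCML come with it.

\begin{corollary}\label{phases}
Fix $a$, $\varepsilon<1$ and $N$, and let $n$ be large and even. Every hyperbolic cycle of GCML of period $p$ gives a solution of GCFL of period $pnT$, with the same clusters and the same number of unstable multipliers. Every compact set that GCML maps into its interior gives such a set for $G^n$. For a stable cycle with given population fractions, one threshold for $n$ serves all $N$ that admit these fractions.
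\end{corollary}
\begin{proof}
The limit map has the cycles of GCML, with additional multipliers equal to zero. They persist by the implicit function theorem. The maps and the chart commute with permutations of the sites, so local uniqueness preserves the clusters. For a trapping set, take its product with the ball $\|w\|\le1$.

For the last claim, split $\R^N$ into vectors constant on clusters and vectors with zero sum on each cluster. The projections have norm at most $2$, and the linearization on each part is given by matrices independent of $N$. Hence some iterate of the limit map contracts a ball about a point of the cycle, with radius and rate independent of $N$. The error in (\ref{limit}) is also uniform in $N$.
\end{proof}

By Lemma~\ref{anti}, the lattice of oscillators (\ref{duffing}) therefore has two stable clusters in opposite phase. They exist for all $\theta$ near $1/2$, at infinitely many parameter pairs that do not depend on $N$.

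\subsection{Two Clustered Phase}
We now hold the flow and the coupling fixed and vary only the populations. Two-cluster states of GCFL form a two-site lattice, which makes sense for every real $\theta\in(0,1)$.

\begin{theorem}\label{ratio}
Assume {\rm(H1)--(H3)}, and let $r$, $R$ and $\eta>0$ be given. There are an integer $j$ and numbers $\theta_*$ and $s\neq0$ such that the following holds for all large even $n$, independently of $N$. Take $\mu$ and $K$ from (\ref{chart}) with $(a,\varepsilon)=(2,1/2)$. Let $\theta=\theta_*+sb$ with $|b|\le R$; these values lie in $(0,1/2)$. In suitable affine coordinates $(y',w')\in\R\times\R^{2d-1}$, the map $G^{jn}$ on two-cluster states is $\eta$-close to
\[
(y',w')\mapsto(b-y'^2,\ 0)
\]
in $C^r$ on $|y'|,|w'|,|b|\le R$. At each of these states, its derivative contracts splittings of either cluster by a factor at most $\eta$, in the coordinates (\ref{chart}).
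\end{theorem}
\begin{proof}
We use Theorem~\ref{main} twice. First take as the element the two-cluster map of Lemma~\ref{cheb}, with one site, $K=0$ and $G=F$. For large even $j$, its $j$-th iterate is $O(1/j)$-close to $(b-y'^2,0)$ in an affine chart, when
\[
\theta=\theta_*-4^{-2j}b/(\alpha\beta),\qquad \theta_*=4^{-j}(\ell/\beta+o(1))>0 .
\]
Here $\alpha,\beta,\ell$ are those of Lemma~\ref{cheb}.

The orbits in question stay within $C4^{|t|-j}$ of $(Y_t,Z_t)$. At $\varepsilon=1/2$ the splitting multipliers over these $j$ steps are the products of $-Y$ and of $-Z$ along the orbit. In the first product, the factor at $t=0$ is $O(4^{-j})$ and the others have modulus at most $2+C4^{|t|-j}$. In the second, all factors are bounded, and all but a fixed number have modulus at most $1/2$. Both products are therefore $O(2^{-j})$. Fix $j$ so large that the error and both products are less than $\eta/2$.

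Now apply Theorem~\ref{main} to the flow, with two sites and $\Lambda=(P_\theta-I)\ln2$. As $n\to\infty$, the $j$-th iterate of the rescaled map $G^n$ converges to the $j$-th iterate of (\ref{limit}). The convergence is in $C^r$ and includes the variable $\theta$. Appending $w$ to the contracted coordinate gives the first claim.

For the second, consider the full lattice. The derivative of $G^{jn}$ preserves the perturbations that are supported in one cluster and have zero sum, because these do not change the mean field. By the $C^1$ part of Theorem~\ref{main}, its action on them converges, uniformly in $N$, to $(\delta y,\delta w)\mapsto(\pi_j\,\delta y,0)$, where $\pi_j$ is the corresponding product above.
\end{proof}

For $b$ in a compact part of $(-1/4,2)$, the map $b-y'^2$ sends an interval into its interior. For small $\eta$ we thus get a trapping region of two-cluster states. The contraction of splittings makes it attract an open set in the full $Nd$-dimensional phase space. This holds in the chaotic range of $b$ as well as in the periodic range.

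The period doublings $b_1<b_2<\cdots$ of the logistic family are nondegenerate: the Schwarzian derivative is negative, and the multiplier crosses $-1$ transversally \cite{lsv}. Take $r\ge4$ and $\eta$ small. Then any prescribed finite number of them occur in GCFL, at
\[
\theta_l=\theta_*+s\,(b_l+O(\eta)).
\]
So the ratios $(\theta_l-\theta_{l-1})/(\theta_{l+1}-\theta_l)$ are as close as we please to the logistic ratios, whose limit is Feigenbaum's $4.669\ldots$ A lattice of $N$ elements samples this diagram at the multiples of $1/N$.

\section{Lorenz GCFL}
An autonomous element such as the Lorenz flow has a phase, so different sites cross a Poincar\'e section at different times. We show that this does not change the limit.

Let $V(x,\mu)$ be a smooth vector field on $\R^{d+1}$. Suppose that its Poincar\'e map $F$ on a transversal section satisfies (H1)--(H3), and that the return time $\tau(x,\mu)$ is smooth near the closure of $\Gamma$. Denote by $(x,\varphi)$ the point reached from $x$ on the section after time $\varphi$. With $z_t$ from Lemma~\ref{per}, put $\tau_t=\tau(z_t,\mu^0)$ and $T_n=\sum_{t=-m}^{m-1}\tau_t$. Consider
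\[
\dot x_i=V(x_i,\mu)+(Kx)_i,\qquad K=\Lambda/T_n,\qquad \Lambda=-\ln(1-\varepsilon)(P-I).
\]
Define $W_t$ by $W_0=I$ and $W_{t+1}=e^{\tau_tK}W_t$. Use (\ref{chart}) for $\mu$ and for the points on the section, with $W_{-m}$ in place of $e^{-\Lambda/2}$. Scale the phases by $\varphi=\sigma^{-n}W_{-m}\phi$.

\begin{theorem}\label{auto}
The return map of this lattice to the hypersurface $\bar\phi=0$, after time $T_n+O(\sigma^{-n})$, is
\[
(y,w,\phi)\mapsto\Bigl(H(y),\ 0,\ (1-\varepsilon)\bigl(\phi+\chi(y-\bar y)\bigr)\Bigr)+O(1/n),
\]
where $\chi=\alpha^{-1}\sum_tD\tau(\Gamma_t,0)v_t$. The error bound holds in $C^r$ on bounded sets, uniformly in $N$.
\end{theorem}
\begin{proof}
Follow the lattice for the successive times $\tau_t$. At $K=0$ each site moves by
\[
(x,\varphi)\mapsto\bigl(F(x,\mu),\ \varphi+\tau_t-\tau(x,\mu)\bigr).
\]
The coupled step satisfies (\ref{P}) for this map, with $e^{\tau_tK}$ in place of $e^K$. The change to $(x,\varphi)$ does not affect this, since its derivative at a synchronous state commutes with $K$.

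Write $\varphi_t=\sigma^{-n}\Phi_t$. At $K=0$ the first component does not depend on $\varphi$. Its second derivatives involving $\varphi$ are therefore $O(1/n)$, and (\ref{h}) remains true while $X_t$ and $\Phi_t$ are bounded. The second component gives
\begin{equation}\label{phase}
\Phi_{t+1}=e^{\tau_tK}\bigl(\Phi_t-\sigma^{-|t|}D\tau(\Gamma_t,0)X_t\bigr)+O(\sigma^{-m}).
\end{equation}
So a bound on the earlier $X_s$ gives a bound on $\Phi_t$. We also have $W_t-I=O(|t|/n)$ and $W_mW_{-m}^{-1}=e^\Lambda$. Steps 1--3 of the proof of Theorem~\ref{main} now apply with $W_t$ in place of $M^t$, and they give (\ref{limit}) after time $T_n$. Summing (\ref{phase}) with the help of (\ref{mid}) gives
\[
\phi'=e^\Lambda(\phi-\alpha\chi\omega)+O(1/n)=e^\Lambda(\phi+\chi y)+\tfrac12\chi\gamma\one+O(1/n).
\]

It remains to move along the flow to the hypersurface. In the scaled coordinates the uncoupled field is $\sigma^n$ times the uniform translation of $\phi$. The coupling field is $O(\sigma^{-n})$ before scaling, hence $O(\sigma^{n/2})$ after it. So this last motion takes time $O(\sigma^{-n})$ and subtracts the mean from $\phi'$, up to an error $O(\sigma^{-n/2})$.
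\end{proof}

For $0<\varepsilon<1$ the phases are contracted and slaved to $y$. Each cycle of GCML lifts to a unique cycle of the limit map, with the same clusters and only stable additional multipliers. Every stable cluster cycle of GCML thus gives a stable periodic orbit of the autonomous GCFL. In \cite{smf} the Lorenz lattice formed only quasi-clusters at the parameters examined. Theorem~\ref{auto} shows that it has exact stable clusters near any parameter at which one Lorenz flow satisfies (H1)--(H3).

\section{Conclusion}
Near a generic dissipative tangency, the universality of one element extends to the lattice. The rescaled GCFL converges to GCML with error $O(1/n)$, uniformly in $N$, and the couplings are related by (\ref{match}). The stable cluster cycles of GCML occur in the flows, and the population ratio is a true bifurcation parameter.

For the two-well Duffing oscillator all of this is unconditional. For the single-well oscillator of \cite{smf} and for the Lorenz flow, the existence of a tangency remains a hypothesis. It concerns one element only, and tangencies of this kind have been verified by rigorous computation for other flows \cite{wz}. Our results are also local: the copies of GCML are exponentially small in $n$. We make no claim about random initial states, or about the particular values $A=7.5$, $k=0.24$ simulated in \cite{smf}.

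\end{document}
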